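\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Solitary points of real surfaces]{Symmetric cubes of rational functions and solitary points of real surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\mathbb P^3$ be a real surface of degree $d$. A solitary point of $S$ is a real node which is isolated in the real locus of $S$. Brugall\'e and Labs constructed surfaces with $\frac14d^3+O(d^2)$ solitary points. We first give a criterion for the pull--back of a surface, via the symmetric cube of a Zolotarev rational function, to have solitary points. Then we apply it to an explicit ellipsoid. For every $k\geq 2$ we obtain a real surface of degree $d=2k$, with finitely many singular points, of which at least
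$$2k^2(k-1)+\binom{k-1}{3}=\frac{13}{48}d^3+O(d^2)$$
are solitary points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with real nodes of surfaces in $\mathbb P^3$. How many nodes a surface of degree $d$ can have is a classical question. Over the complex numbers, Miyaoka \cite{Mi} proved that there are at most $\frac49d(d-1)^2$ of them for $d\geq 4$, and Chmutov \cite{Ch} found surfaces with $\frac5{12}d^3+O(d^2)$ nodes. Breske, Labs and van Straten \cite{BLS} showed that Chmutov's number is also attained with real nodes only.

A real node is either \emph{conical}, with local equation $x^2+y^2-z^2=0$, or \emph{solitary}, with local equation $x^2+y^2+z^2=0$. Solitary points are the limits of small spheres, so they are related to Hilbert's sixteenth problem. They also appear as zeros of nonnegative forms (see \cite{CLR}). Their maximal number was studied by Brugall\'e and Labs \cite{BL}, who obtained a lower bound with leading term $\frac14d^3$ and an upper bound with leading term $\frac5{12}d^3$. As far as we know, neither coefficient has been improved since. The surfaces in \cite{BL} have, like those of Chmutov, equations of the form $f(x,y)+g(z)=0$, and $\frac14$ cannot be exceeded with such equations (see Remark \ref{rem:separated}).

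Here we raise the lower coefficient to $\frac{13}{48}$. This falls short of solving the problem: we do not determine the true asymptotic behaviour, and we do not improve the upper bound.

We regard $\mathbb P^3$ as the third symmetric product of $\mathbb P^1$, so that a rational function $\varphi$ of degree $k$ induces an endomorphism of $\mathbb P^3$. In Section \ref{sec:cubes} we recall the construction of Zolotarev's functions, which have four critical values, only real critical points, and totally real fibres over two arcs (see Lemma \ref{lem:zolotarev}). In Section \ref{sec:pullback} we study the singularities of the pull--back of a fixed surface $\Sigma$. We prove in Proposition \ref{prop:solitary} that certain points of $\Sigma$, which we call \emph{solitary contacts}, give rise to solitary points of the pull--back, and in Proposition \ref{prop:finite} we give conditions for its singular locus to be finite. In Section \ref{sec:appl} we exhibit an ellipsoid with solitary contacts of three kinds, and we deduce our main result, Theorem \ref{thm:main}. The three kinds contribute $\frac18$, $\frac18$ and $\frac1{48}$ to the coefficient of $d^3$.

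The general tools we use are well known. The idea of turning tangencies with the branch locus of a covering into nodes goes back to B.~Segre \cite{Se}. The use of maps with few critical values is the basis of \cite{Ch}, and was adapted to solitary points in \cite{BL}. Symmetric products of rational functions are familiar in complex dynamics (see \cite{Ue}), and for Zolotarev's functions one may consult \cite{Ak}. Our contribution is the ellipsoid of \S\ref{ssec:ellipsoid}, together with the analysis of its real contacts.

\medskip

{\bf Notation}: a \emph{real surface} is a surface in $\mathbb P^3_{\mathbb C}$ defined by a form with real coefficients. We set
$$e_1=x+y+z,\qquad e_2=xy+yz+zx,\qquad e_3=xyz,$$
and we denote by $\partial_1,\partial_2,\partial_3$ the derivatives with respect to $x,y,z$.

\section{Symmetric cubes of Zolotarev functions}\label{sec:cubes}

\subsection{The problem}

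\begin{definition}
A real point $p$ of a real surface $S$ is a \emph{solitary point} if a real local equation of $S$ has zero differential and definite Hessian at $p$.
\end{definition}

By Morse's lemma this means that, in suitable real coordinates centred at $p$, the surface has equation $u_1^2+u_2^2+u_3^2=0$. We denote by $\sigma(d)$ the maximal number of solitary points of a reduced real surface of degree $d$, other singularities being allowed.

\begin{problem}\label{prob}
What is the asymptotic behaviour of $\sigma(d)/d^3$ as $d$ tends to infinity?
\end{problem}

\subsection{Set up}\label{ssec:setup}
We fix a real number $m$ with $0<m<1$, and we consider the two disjoint closed arcs of $\mathbb P^1(\mathbb R)$
$$I=[-m,m],\qquad J=\{t\in\mathbb R:\ |t|\geq 1\}\cup\{\infty\}.$$
Let $B=\{\pm m,\pm1\}$ be the set of their endpoints. For $a\in B$ we let $\nu(a)=\pm1$ be the direction pointing from $a$ into its arc, i.e.,
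$$\nu(-m)=\nu(1)=1,\qquad \nu(m)=\nu(-1)=-1.$$

The following lemma is classical. We include a proof, since we need the precise behaviour on the real line.

\begin{lemma}\label{lem:zolotarev}
For every $k\geq2$ there is a rational function $\varphi$ of degree $k$, with real coefficients, such that:
\begin{enumerate}
\item[(a)] all critical points of $\varphi$ are real and simple, $k-1$ of them lie over $\{\pm m\}$, and the other $k-1$ lie over $\{\pm1\}$;
\item[(b)] every interior point of $I$ or of $J$ has $k$ distinct real preimages;
\item[(c)] every critical point has a neighbourhood in $\mathbb P^1(\mathbb R)$ which is mapped into $I\cup J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb H\subset\mathbb P^1(\mathbb C)$ be the closed upper half plane, including $\infty$. By the Schwarz--Christoffel formula there are a rectangle $R=[0,1]\times[0,h]\subset\mathbb C$ and a homeomorphism $f:R\to\mathbb H$, conformal in the interior, sending $0,1,1+ih,ih$ to $-m,m,1,-1$ respectively. It maps the bottom side onto $I$ and the top side onto $J$. By repeated reflection $f$ extends to a meromorphic function on $\mathbb C$. This function maps each rectangle of the resulting grid conformally onto the upper or the lower half plane. Its critical points are the vertices of the grid, and they are simple.

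Set $R_k=[0,k]\times[0,h]$ and let $g:\mathbb H\to R_k$ be a homeomorphism which is conformal in the interior. The function $f\circ g$ maps $\mathbb P^1(\mathbb R)$ to itself. Hence it extends by reflection to a rational function $\varphi$ with real coefficients. If $w$ is not real, each of the $k$ rectangles of the grid contained in $R_k$ has exactly one point at which $f$ takes one of the values $w,\bar w$. So $\varphi$ has degree $k$.

An interior point of $I$ (resp. of $J$) has $k$ preimages via $f$ on the bottom (resp. top) side of $R_k$, and this gives (b). Consider now the points $j$ and $j+ih$, for $j=1,\ldots,k-1$. They are interior points of sides of $R_k$, so $g^{-1}$ extends biholomorphically to a neighbourhood of each of them. They therefore give $2k-2$ real simple critical points of $\varphi$, with critical values as in (a). By the Riemann--Hurwitz formula there are no others. Finally (c) holds because $f$ maps the bottom side of $R_k$ to $I$ and the top side to $J$.
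\end{proof}

\subsection{The pull--back of a surface}\label{ssec:pullback}
Let
$$\pi:(\mathbb P^1)^3\longrightarrow\mathbb P^3,\qquad (x,y,z)\longmapsto[1:e_1:e_2:e_3]$$
be the quotient by the symmetric group. It is defined over $\mathbb R$, and it is a local isomorphism at every triple of distinct points. Via $\pi$, forms of degree $n$ on $\mathbb P^3$ correspond bijectively to symmetric polynomials in $x,y,z$ of degree at most $n$ in each variable. We regard the latter as forms of tridegree $(n,n,n)$ on $(\mathbb P^1)^3$.

Let $\Sigma\subset\mathbb P^3$ be a real surface of degree $n$, and let $Q(x,y,z)$ be the corresponding symmetric polynomial. Let $\varphi=\varphi_1/\varphi_0$ be as in Lemma \ref{lem:zolotarev}, with $\varphi_0,\varphi_1$ coprime real polynomials. Then
\begin{equation}\label{eq:F}
F(x,y,z)=\big(\varphi_0(x)\varphi_0(y)\varphi_0(z)\big)^n\,Q\big(\varphi(x),\varphi(y),\varphi(z)\big)
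\end{equation}
is a non--zero real symmetric form of tridegree $(nk,nk,nk)$. It defines a real surface of degree $nk$ in $\mathbb P^3$, which we denote by $\Sigma_\varphi$.

\section{Singularities of the pull--back}\label{sec:pullback}

In this section $\Sigma$, $Q$, $\varphi$ and $F$ are as in \S\ref{ssec:pullback}.

\subsection{Solitary contacts}

\begin{definition}\label{def:contact}
Let $q=(q_1,q_2,q_3)\in\mathbb R^3$ have all its coordinates in $I\cup J$, and set $A(q)=\{i:\ q_i\in B\}$. We say that $q$ is a \emph{solitary contact} of $\Sigma$ if there is a sign $\varepsilon=\pm1$ such that:
\begin{enumerate}
\item[(i)] $Q(q)=0$, and $\partial_iQ(q)=0$ for all $i\notin A(q)$;
\item[(ii)] $\varepsilon\,\nu(q_i)\,\partial_iQ(q)>0$ for all $i\in A(q)$;
\item[(iii)] the matrix $\big(\varepsilon\,\partial_i\partial_jQ(q)\big)_{i,j\notin A(q)}$ is positive definite.
\end{enumerate}
Condition (iii) is empty if $A(q)=\{1,2,3\}$.
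\end{definition}

\begin{proposition}\label{prop:solitary}
Let $q$ be a solitary contact of $\Sigma$. Let $p=(p_1,p_2,p_3)$ be a triple of distinct points of $\mathbb P^1(\mathbb R)$ with $\varphi(p_i)=q_i$ for all $i$. Suppose that $p_i$ is a critical point of $\varphi$ for every $i\in A(q)$. Then $\pi(p)$ is a solitary point of $\Sigma_\varphi$.
\end{proposition}

\begin{proof}
If $i\notin A(q)$, then $p_i$ is not critical, and $u_i=\varphi-q_i$ is a real coordinate centred at $p_i$. If $i\in A(q)$, then by Lemma \ref{lem:zolotarev}(a) and (c) there is a real analytic coordinate $u_i$ centred at $p_i$ such that $\varphi=q_i+\nu(q_i)u_i^2$. Since the points $p_i$ are distinct, $u_1,u_2,u_3$ are real local coordinates on $\mathbb P^3$ at $\pi(p)$. By \eqref{eq:F} and by condition (i), a local equation of $\Sigma_\varphi$ is
$$\sum_{i\in A(q)}\nu(q_i)\,\partial_iQ(q)\,u_i^2+\frac12\sum_{i,j\notin A(q)}\partial_i\partial_jQ(q)\,u_iu_j+(\text{terms of order at least }3)=0.$$
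By (ii) and (iii) its quadratic part is definite.
\end{proof}

\subsection{A finiteness criterion}
Let $Y\subset(\mathbb P^1)^3$ be the divisor defined by $Q$. For $a\in\mathbb P^1$, let $Y_a\subset(\mathbb P^1)^2$ be the scheme cut out on $Y$ by $x=a$. Here all points are complex.

\begin{proposition}\label{prop:finite}
Suppose that:
\begin{enumerate}
\item[(a)] $Y$ has finitely many singular points;
\item[(b)] $Y_a$ is a reduced curve for every $a\in B$;
\item[(c)] $Y$ does not contain $\{a\}\times\{a'\}\times\mathbb P^1$ for any $a,a'\in B$.
\end{enumerate}
Then the equation of $\Sigma_\varphi$ vanishes together with its differential at only finitely many points of $\mathbb P^3$. In particular $\Sigma_\varphi$ is reduced and irreducible.
\end{proposition}

\begin{proof}
If $\pi(p)$ is such a point, then $F$ vanishes at $p$ together with its differential. Set $q_i=\varphi(p_i)$, so that $q\in Y$. By the chain rule, for each $i$ either $q_i\in B$, or the $i$--th partial derivative of a local equation of $Y$ vanishes at $q$.

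If no $q_i$ is in $B$, then $q$ is a singular point of $Y$. If exactly one is in $B$, say $q_1$, then $(q_2,q_3)$ is a singular point of $Y_{q_1}$. If at least two are in $B$, then, up to a permutation, $q$ lies on the intersection of $Y$ with one of the curves in (c). So there are finitely many possibilities for $q$, hence for $p$. The last assertion follows, because a reducible or non--reduced surface in $\mathbb P^3$ has infinitely many singular points.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{An ellipsoid}\label{ssec:ellipsoid}
For $0<c<1$ set
$$\alpha=\frac{9}{8+c^2},\qquad \gamma=\frac{9(1+c)}{16(1-c)},\qquad s=-\frac{2(1-c)}{4-c},$$
and consider the equation
\begin{equation}\label{eq:c}
4\alpha c^2+\gamma c^3=(1-c)^3 .
\end{equation}
For $c=\frac14$ the left hand side is $\frac{12}{43}+\frac{15}{1024}$, which is smaller than $\frac{27}{64}$. For $c=\frac3{10}$ it is larger than $4c^2=0.36$, hence larger than $0.7^3=0.343$. So \eqref{eq:c} has a solution with
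$$\tfrac14<c<\tfrac3{10}.$$
We fix such a $c$ from now on. Then
\begin{equation}\label{eq:bounds}
\frac19<\alpha-1<\frac18,\qquad \gamma>\frac{15}{16},\qquad -\frac25<s<-\frac38 .
\end{equation}
We take $m=\sqrt c$ in \S\ref{ssec:setup}. Since $\frac12<m<1$, the points $0,\pm c,\pm s$ are interior to $I$, and the points $\pm2$ are interior to $J$.

We let $\Sigma$ be the quadric defined by
\begin{equation}\label{eq:Q}
Q=\alpha\,(xy+yz+zx-c)^2+\gamma\,x^2y^2z^2-(1-x^2)(1-y^2)(1-z^2).
\end{equation}
In the affine coordinates $e_1,e_2,e_3$ of $\mathbb P^3$ this reads
\begin{equation}\label{eq:Qe}
Q=(e_1+e_3)^2+\alpha(e_2-c)^2+\gamma e_3^2-(1+e_2)^2 .
\end{equation}
The corresponding quadratic form in four variables has signature $(3,1)$. Thus $\Sigma$ is smooth and contains no real line. Note that $Q$, $I$ and $J$ are invariant under the simultaneous change of sign of the variables, and that $\nu(-a)=-\nu(a)$. Hence, if $q$ is a solitary contact, so is $-q$.

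\begin{lemma}\label{lem:vertex}
Every point of $\{\pm m\}^3$ is a solitary contact of $\Sigma$.
\end{lemma}

\begin{proof}
At such a point $x^2=y^2=z^2=c$. Moreover $e_2-c=2c$ if $x=y=z$, and $e_2-c=-2c$ otherwise. So $Q=0$ by \eqref{eq:c}. We also have
$$\tfrac12\,x\,\partial_1Q=\alpha\,(e_2-c)\,x(y+z)+\gamma c^3+c(1-c)^2 .$$
The first summand is $0$ if $y=-z$, and it is $4\alpha c^2$ if $y=z$. Hence $x\,\partial_1Q>0$, i.e., $\nu(x)\,\partial_1Q<0$. By symmetry the same holds for the other two variables, and Definition \ref{def:contact} is satisfied with $\varepsilon=-1$.
\end{proof}

\begin{lemma}\label{lem:plane}
The points $\pm(1,0,c)$ are solitary contacts of $\Sigma$.
\end{lemma}

\begin{proof}
For $q=(1,0,c)$ we have $A(q)=\{1\}$ and
$$Q(1,y,z)=\alpha\,(y+z+yz-c)^2+\gamma\,(yz)^2 .$$
The functions $y+z+yz-c$ and $yz$ vanish at $(0,c)$, and their differentials there, namely $(1+c)\,dy+dz$ and $c\,dy$, are independent. This gives (i) and (iii) of Definition \ref{def:contact} with $\varepsilon=1$. As for (ii), we have $\partial_1Q(q)=2(1-c^2)>0$ and $\nu(1)=1$.
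\end{proof}

\begin{lemma}\label{lem:double}
The points $\pm(2,2,s)$ are solitary contacts of $\Sigma$.
\end{lemma}

\begin{proof}
For $q=(2,2,s)$ the set $A(q)$ is empty. We show that $Q$ has a non--degenerate local minimum at $q$, with value $0$.

\smallskip
{\bf\em Step 1.} Set $D=4-c$. At $q$ we have
$$e_2-c=\frac{8+c^2}{D},\qquad \alpha(e_2-c)=\frac9D,\qquad 2+s=\frac6D,$$
$$16\gamma s=-\frac{18(1+c)}{D},\qquad 16\gamma s^2=\frac{36(1-c^2)}{D^2},\qquad 1-s^2=\frac{3(4-c^2)}{D^2}.$$
Substituting in \eqref{eq:Q} and in its derivatives, we find
\begin{align*}
Q(q)&=\frac{9(8+c^2)+36(1-c^2)-27(4-c^2)}{D^2}=0,\\
\tfrac12\partial_1Q(q)&=\alpha(e_2-c)(2+s)+8\gamma s^2-6(1-s^2)\\
&=\frac{54+18(1-c^2)-18(4-c^2)}{D^2}=0,\\
\tfrac12\partial_3Q(q)&=4\alpha(e_2-c)+16\gamma s+9s=\frac{36-18(1+c)-18(1-c)}{D}=0.
\end{align*}
By symmetry $\partial_2Q(q)=0$ as well.

\smallskip
{\bf\em Step 2.} Write $(x,y,z)=(2+\xi,2+\eta,s+\zeta)$ and $\rho=\xi+\eta$. Then
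\begin{align*}
e_1-e_1(q)&=\rho+\zeta,\\
e_2-e_2(q)&=(2+s)\rho+4\zeta+\xi\eta+\rho\zeta,\\
e_3-e_3(q)&=2s\rho+4\zeta+s\xi\eta+2\rho\zeta+\xi\eta\zeta .
\end{align*}
Let $g_i$ be the derivative of \eqref{eq:Qe} with respect to $e_i$ at $\pi(q)$. By Step 1 the coefficients of $\rho$ and $\zeta$ in $Q$ vanish, i.e.,
$$g_1+(2+s)g_2+2sg_3=0,\qquad g_1+4g_2+4g_3=0 .$$
Since $s\neq2$, this gives $g_2=-2g_3$ and $g_1=4g_3$. On the other hand $g_1=2(e_1+e_3)(q)=2(4+5s)$. Therefore the terms of order two in $\sum_i g_i\,(e_i-e_i(q))$ add up to $-\lambda\xi\eta$, where
$$\lambda=(2-s)g_3=\tfrac12(2-s)(4+5s).$$
By \eqref{eq:bounds} we have $0<\lambda<\frac12\cdot\frac{12}5\cdot\frac{17}8<\frac83$.

The part of degree two of \eqref{eq:Qe} is $(e_1+e_3)^2+(\alpha-1)e_2^2+\gamma e_3^2$. So the quadratic part of $Q$ at $q$ is
\begin{equation}\label{eq:hess}
P-\lambda\xi\eta=\Big(P-\frac\lambda4\rho^2\Big)+\frac\lambda4(\xi-\eta)^2,
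\end{equation}
where $P=X_1^2+(\alpha-1)X_2^2+\gamma X_3^2$ and
$$X_1=(1+2s)\rho+5\zeta,\qquad X_2=(2+s)\rho+4\zeta,\qquad X_3=2s\rho+4\zeta .$$

\smallskip
{\bf\em Step 3.} The form $P$ is positive definite in $(\rho,\zeta)$, because $X_2$ and $X_3$ are independent. We have $4X_1+2X_2-7X_3=(8-4s)\rho$. By \eqref{eq:bounds} and the Cauchy--Schwarz inequality,
$$90\rho^2\leq(8-4s)^2\rho^2\leq\Big(16+\frac4{\alpha-1}+\frac{49}{\gamma}\Big)P\leq105\,P .$$
Hence $\frac\lambda4\rho^2\leq\frac23\rho^2\leq\frac79P$, and \eqref{eq:hess} is at least $\frac29P+\frac\lambda4(\xi-\eta)^2$. Since $\rho$, $\zeta$ and $\xi-\eta$ are linear coordinates, the form \eqref{eq:hess} is positive definite.
\end{proof}

\begin{lemma}\label{lem:finite}
The quadric $\Sigma$ satisfies the hypotheses of Proposition \ref{prop:finite}.
\end{lemma}

\begin{proof}
We view the points of $\mathbb P^3$ as binary cubics. For $t\in\mathbb P^1$ let $\Pi_t$ be the plane of cubics vanishing at $t$.

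(a) Since $\Sigma$ is smooth, $Y$ is smooth at every triple of distinct points. Since $Q(0,0,0)=\alpha c^2-1\neq0$, there are finitely many points $(t,t,t)$ on $Y$. At a point $(t,t,t')$ with $t\neq t'$, the image of the differential of $\pi$ is the tangent space to $\Pi_t$. So $Y$ is singular there only if $\Pi_t$ is tangent to $\Sigma$ at $\pi(t,t,t')$. By \eqref{eq:Qe}, the plane $\Pi_0=\{e_3=0\}$ cuts $\Sigma$ along a smooth conic. Hence $\Pi_t$ is tangent to $\Sigma$ for only finitely many $t$. As a plane is tangent to a smooth quadric at no more than one point, (a) follows.

(b) Let $a\in B$. The scheme $Y_a$ is the pull--back of the conic $\Sigma\cap\Pi_a$ via the double cover $(\mathbb P^1)^2\to\Pi_a$, which is ramified only along the diagonal. This conic is reduced, because $\Sigma$ is smooth. The diagonal is not contained in $Y_a$, because the coefficient of $y^4$ in $Q(a,y,y)$ is $\alpha-1+(\gamma+1)a^2>0$. So $Y_a$ is a reduced curve.

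(c) For $a,a'\in B$, the image of $\{a\}\times\{a'\}\times\mathbb P^1$ via $\pi$ is a real line, so it does not lie on $\Sigma$.
\end{proof}

\subsection{Surfaces with many solitary points}
We are now in a position to prove our contribution to Problem \ref{prob}.

\begin{theorem}\label{thm:main}
For every $k\geq2$ there is an irreducible real surface of degree $d=2k$ in $\mathbb P^3$, with finitely many complex singular points, which has at least
$$2k^2(k-1)+\binom{k-1}{3}=\frac{13}{48}d^3-\frac34d^2+\frac{11}{12}d-1$$
solitary points.
\end{theorem}

\begin{proof}
Let $\Sigma$ and $m$ be as in \S\ref{ssec:ellipsoid}, and let $\varphi$ be a function of degree $k$ as in Lemma \ref{lem:zolotarev}. The surface $\Sigma_\varphi$ is real of degree $2k$. By Proposition \ref{prop:finite} and Lemma \ref{lem:finite}, it is irreducible and has finitely many singular points.

By Proposition \ref{prop:solitary}, each of the following unordered triples of distinct real points gives a solitary point of $\Sigma_\varphi$. Here $\epsilon=\pm1$, and we count the triples by means of Lemma \ref{lem:zolotarev}(a) and (b).
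\begin{enumerate}
\item[(1)] Two distinct preimages of $2\epsilon$ and one preimage of $\epsilon s$ (see Lemma \ref{lem:double}). There are $2\binom k2k=k^2(k-1)$ such triples.
\item[(2)] A critical point over $\epsilon$, a preimage of $0$ and a preimage of $\epsilon c$ (see Lemma \ref{lem:plane}). Since there are $k-1$ critical points over $\{\pm1\}$, there are $(k-1)k^2$ such triples.
\item[(3)] Three distinct critical points over $\{\pm m\}$ (see Lemma \ref{lem:vertex}). There are $\binom{k-1}3$ such triples.
\end{enumerate}
The triples of these three kinds contain respectively $0$, $1$ and $3$ critical points of $\varphi$, so the kinds are disjoint. Distinct unordered triples are distinct points of $\mathbb P^3$, and the assertion follows.
\end{proof}

For instance, we get $\sigma(6)\geq36$, $\sigma(8)\geq97$ and $\sigma(10)\geq204$.

\begin{corollary}\label{cor:asymptotic}
One has $\sigma(d)\geq\frac{13}{48}d^3-O(d^2)$ for $d$ of either parity.
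\end{corollary}

\begin{proof}
For $d$ even this is Theorem \ref{thm:main}. For $d$ odd, add to the surface of degree $d-1$ given by that theorem a real plane which contains none of its solitary points.
\end{proof}

\begin{remark}\label{rem:separated}
Corollary \ref{cor:asymptotic} cannot be obtained from the affine solitary points of surfaces $f(x,y)+g(z)=0$, with $f$ and $g$ of degree at most $d$. Such a point consists of a non--degenerate local extremum of $f$ and of one of $g$, both minima or both maxima. The polynomial $f$ has at most $\frac12d^2+O(d)$ non--degenerate local extrema (see \cite{Du}), and $g$ has at most $\frac d2$ local extrema of each type. So there are at most $\frac14d^3+O(d^2)$ such points.
\end{remark}

\begin{remark}
Problem \ref{prob} remains open. Together with the upper bound in \cite{BL}, our result leaves the interval $\big[\frac{13}{48},\frac{20}{48}\big]$ for the leading coefficient, and we have no reason to think that $\frac{13}{48}$ is optimal. Proposition \ref{prop:solitary} applies to surfaces $\Sigma$ of any degree, so one may hope for better bounds from surfaces of higher degree with many solitary contacts.
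\end{remark}

\begin{thebibliography}{99}

\bibitem{Ak} N.~I.~Akhiezer, \emph{Elements of the theory of elliptic functions}, Transl. Math. Monogr. 79, Amer. Math. Soc., 1990.

\bibitem{BLS} S.~Breske, O.~Labs, D.~van Straten, \emph{Real line arrangements and surfaces with many real nodes}, in: Geometric modeling and algebraic geometry, Springer, 2008, 47--54.

\bibitem{BL} E.~Brugall\'e, O.~Labs, \emph{Surfaces with many solitary points}, arXiv preprint, 2008.

\bibitem{Ch} S.~V.~Chmutov, \emph{Examples of projective surfaces with many singularities}, J. Algebraic Geom. 1 (1992), 191--196.

\bibitem{CLR} M.~D.~Choi, T.~Y.~Lam, B.~Reznick, \emph{Real zeros of positive semidefinite forms. I}, Math. Z. 171 (1980), 1--26.

\bibitem{Du} A.~Durfee, N.~Kronenfeld, H.~Munson, J.~Roy, I.~Westby, \emph{Counting critical points of real polynomials in two variables}, Amer. Math. Monthly 100 (1993), 255--271.

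\bibitem{Mi} Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

\bibitem{Se} B.~Segre, \emph{Sul massimo numero di nodi delle superficie algebriche}, Atti Accad. Ligure (1952), 15--22.

\bibitem{Ue} T.~Ueda, \emph{Complex dynamical systems on projective spaces}, in: Chaotic dynamical systems, World Scientific, 1993, 120--138.

\end{thebibliography}

\end{document}
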